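\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sfd}{{\sf d}}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Leb}{\mathcal L^1}
\newcommand{\ent}{{\rm Ent}_{\mm}}
\newcommand{\geo}{{\rm Geo}}
\newcommand{\gopt}{{\rm OptGeo}}
\newcommand{\e}{{\rm e}}
\newcommand{\res}[2]{{\rm restr}_{#1}^{#2}}
\newcommand{\Br}{{\rm Br}}
\newcommand{\Comp}{{\rm Comp}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Non-branching under a maximum principle for densities]
{Non-branching geodesics and optimal maps\\ under a maximum principle for densities}
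\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that essential non-branching requires no convexity of the entropy. Suppose that along every Wasserstein geodesic the density exceeds its maximum at the two endpoints by at most a factor $Q$, at least for a short time. We prove that optimal transports between absolutely continuous measures then split into at most $Q^2$ branches at a time. For every number of branches there is a length space attaining this bound.

In particular, if $Q<\sqrt2$, the space is essentially non-branching, and optimal plans between absolutely continuous measures are unique and induced by maps. Strong $CD(K,\infty)$-spaces belong to the case $Q=1$.
\end{abstract}

\maketitle

\section{Introduction}

Much of the theory of Ricci curvature lower bounds in metric measure spaces is developed under the assumption that optimal transports do not branch. The basic tool for verifying this assumption is the theorem of Rajala and Sturm \cite[Theorem 1.1]{RS}: if the entropy is $K$-convex along every Wasserstein geodesic, that is, in a strong $CD(K,\infty)$-space, then the space is essentially non-branching. In $RCD(K,N)$-spaces with $N<\infty$, Deng \cite{D} later excluded branching altogether.

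To our knowledge, the weakest convexity assumption under which the conclusion of \cite{RS} has been obtained is due to Han and Liu \cite[Corollary 2.3 and Theorem 2.5]{HL}. In their work on barycenters they observe that the proof in \cite{RS} tolerates an additive error. It suffices that every geodesic satisfies
\begin{equation}\label{eq:almost}
 \ent(\mu_t)\le(1-t)\ent(\mu_0)+t\ent(\mu_1)-\frac K2t(1-t)W_2^2(\mu_0,\mu_1)+\delta
\end{equation}
with $\delta<\frac12\log2$. Both proofs depend on the weights $1-t$ and $t$, which make the influence of a distant endpoint small. Here we show that the weights, and the entropy itself, can be dispensed with. An $L^\infty$-bound for the densities is enough, and any constant in this bound limits the number of branches.

We need some terminology. Throughout, $(X,\sfd)$ is a complete separable metric space, not necessarily geodesic, $\mm$ is a locally finite Borel measure and $p\in(1,\infty)$. We write $\gopt_p(\mu_0,\mu_1)$ for the probability measures on the space of geodesics that induce a $\sfd^p$-optimal coupling of $\mu_0,\mu_1\in\mathscr P_p(X)$. An \emph{optimal plan} $\pi$ is a non-negative multiple of such a measure, and $\pi_t$ denotes its marginal at time $t$. We say that $\pi$ \emph{lives in} $Y\subset X$ if it is concentrated on geodesics contained in $Y$. The space is \emph{$p$-essentially non-branching} if each optimal plan with $\pi_0,\pi_1\ll\mm$ is concentrated on a non-branching Borel set.

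The \emph{compression constant} $\Comp_p(X)\in[1,\infty]$ is the infimum of all $Q\ge1$ with the following property. For every compact $Y\subset X$ there is $t_0\in(0,\frac12]$ such that, for all optimal plans $\pi$ living in $Y$ and all $c>0$,
\begin{equation}\label{eq:H}
 \pi_0\le c\,\mm\ \text{ and }\ \pi_1\le c\,\mm
 \qquad\Longrightarrow\qquad
 \pi_t\le Qc\,\mm\ \text{ for all }t\in[0,t_0].
\end{equation}

A $k$-tuple of geodesics $(\gamma^1,\dots,\gamma^k)$, $k\ge2$, \emph{splits} at time $b\in(0,1)$ if the geodesics coincide on $[0,b]$ and the points $\gamma^1_t,\dots,\gamma^k_t$ are pairwise distinct for all $t>b$ close enough to $b$. The \emph{branching number} $\Br_p(X)$ is the supremum of those $k$ for which there is a non-zero finite measure on splitting $k$-tuples such that the sum $\pi$ of its $k$ marginals is an optimal plan with $\pi_0,\pi_1\ll\mm$. If there is no such $k$ we put $\Br_p(X)=1$. By Lemma \ref{lma:pairs}, this happens exactly when $X$ is $p$-essentially non-branching.

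\begin{theorem}\label{thm:main}
Every metric measure space satisfies
\[
 \Br_p(X)\le\Comp_p(X)^2 .
\]
In particular, if $\Comp_p(X)<\sqrt2$, then $X$ is $p$-essentially non-branching.
\end{theorem}

The inequality is attained for every number of branches.

\begin{theorem}\label{thm:sharp}
For every integer $k\ge2$ there is a compact metric measure space, and there is also a length space, with $\Br_p(X)=k$ and $\Comp_p(X)=\sqrt k$ for all $p$. In these spaces \eqref{eq:almost} holds along every optimal plan with $K=0$ and $\delta=\frac12\log k$.
\end{theorem}

These examples are not geodesic. The tripod is geodesic, it branches, and it satisfies \eqref{eq:H} with $Q=2$ (Remark \ref{rmk:tree}). Within the class of geodesic spaces the best threshold in Theorem \ref{thm:main} therefore lies between $\sqrt2$ and $2$. We have not been able to determine it.

Density bounds such as \eqref{eq:H} are among the weakest consequences of a curvature bound. Rajala \cite{R} proved them along some geodesic in every $CD(K,\infty)$-space, and Gigli and Nobili \cite{GN} studied the existence of such geodesics as a condition in its own right. Interpolation inequalities with a multiplicative loss $Q$ appear in Milman's work \cite{M}. To compare Theorem \ref{thm:main} with \eqref{eq:almost}, define for a probability measure $\mu=\rho\mm$ with compact support
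\[
 R_1(\mu)=\ent(\mu)=\int\rho\log\rho\,\d\mm,\quad
 R_r(\mu)=\frac1{r-1}\log\int\rho^r\,\d\mm,\quad
 R_\infty(\mu)=\log\|\rho\|_\infty,
\]
where $1<r<\infty$. If $\mu\not\ll\mm$, all these quantities are $+\infty$.

\begin{corollary}\label{cor:entropy}
Let $r\in[1,\infty]$ and $\delta\ge0$. Suppose that for every compact $Y\subset X$ and every $\delta'>\delta$ there is $t_0>0$ such that
\begin{equation}\label{eq:quasi}
 R_r(\pi_t)\le\max\{R_r(\pi_0),R_r(\pi_1)\}+\delta'\qquad\text{for }t\in[0,t_0]
\end{equation}
whenever $\pi$ is an optimal probability plan living in $Y$. Then $\Br_p(X)\le e^{2\delta}$.
\end{corollary}

The curvature term in \eqref{eq:almost} tends to zero with $t$, uniformly on compact sets. So for $p=2$ and $r=1$ the corollary contains the theorem of Rajala and Sturm and its extension by Han and Liu. The number $\frac12\log2$ is the same as in \cite{HL}, and Theorem \ref{thm:sharp} shows that it is optimal for \eqref{eq:almost} among length spaces. What is new is that a maximum replaces the convex combination, that $r$ is arbitrary, and that there is a conclusion for every $\delta$. The hypothesis is strictly weaker: Remark \ref{rmk:line} gives a space with $\Comp_p(X)=1$ that satisfies \eqref{eq:almost} for no $K$ and no $\delta$. Taking $r=1-1/N$, we also see that Ohta's condition $CD(0,N)$ with $N<0$ \cite{O}, when required along every geodesic, implies essential non-branching.

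In finite dimension our criterion is necessary as well. By Cavalletti and Mondino \cite[Theorem 1.1]{CMo}, in a $2$-essentially non-branching $MCP(K,N)$-space an optimal plan with $\pi_0\le c\,\mm$ that lives in a set of diameter $D$ satisfies $\pi_t\le(1-t)^{-N}e^{Dt\sqrt{(N-1)K^-}}c\,\mm$. Thus an $MCP(K,N)$-space has $\Comp_2(X)=1$ if it is $2$-essentially non-branching, and $\Comp_2(X)\ge\sqrt2$ otherwise.

The existence of optimal maps was proven by Gigli \cite{G} in non-branching $CD(K,\infty)$-spaces and in \cite[Corollary 1.4]{RS} in strong $CD(K,\infty)$-spaces; see \cite{CMo,K} for later developments. It too survives without convexity.

\begin{corollary}\label{cor:maps}
If $\Comp_p(X)<\sqrt2$ and $\mu_0,\mu_1\in\mathscr P_p(X)$ are absolutely continuous, then $\gopt_p(\mu_0,\mu_1)$ has at most one element (exactly one if $X$ is geodesic), and this element is induced by a map.
\end{corollary}

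Finally, a bound for one exponent gives information on all the others. The following applies in particular to strong $CD(K,\infty)$-spaces, with $p=2$. For the role of the exponent in the curvature-dimension condition we refer to \cite{ACCMS}.

\begin{corollary}\label{cor:exponent}
Suppose that $\Comp_p(X)<\sqrt2$ for some $p$, and let $q\in(1,\infty)$. Then every plan $\pi$ that is optimal for $\sfd^q$ and has $\pi_t\ll\mm$ for almost every $t$ is concentrated on a non-branching set.
\end{corollary}

\section{Preliminaries}

\subsection{Geodesics and optimal mass transportation}
We denote by $\geo(X)$ the space of constant speed minimizing geodesics $\gamma\colon[0,1]\to X$ with the supremum distance. We write $\e_t(\gamma)=\gamma_t$, $l(\gamma)=\sfd(\gamma_0,\gamma_1)$ and $(\res st\gamma)_r=\gamma_{s+r(t-s)}$. A set of geodesics is \emph{non-branching} if no two distinct members agree on an interval $[0,t]$ with $t>0$.

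If $Y\subset X$ is compact, then $\mm(Y)<\infty$ and the set $\geo(Y)$ of geodesics contained in $Y$ is compact. Every finite measure on $\geo(X)$ is concentrated on a countable union of such sets. Optimality of a plan is preserved by passing to a smaller measure, by the maps $\res st$ and by reversal of time.

Given a compact $Y$ and a continuous $a\colon Y\to\R$, the \emph{set calibrated by $a$} is the compact set of those $\gamma\in\geo(Y)$ for which
\begin{equation}\label{eq:calib}
 a(x)-a(\gamma_0)\ge l(\gamma)^p-\sfd(x,\gamma_1)^p\qquad\text{for all }x\in Y.
\end{equation}
By Kantorovich duality \cite[Theorem 5.10]{V}, a finite measure on $\geo(Y)$ is an optimal plan if and only if its support lies in a calibrated set. For $\tau\in(0,1]$, the triangle inequality and convexity give $\sfd(x,\gamma_1)^p\le\tau^{1-p}\sfd(x,\gamma_\tau)^p+(1-\tau)l(\gamma)^p$. Hence \eqref{eq:calib} implies
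\begin{equation}\label{eq:calibtau}
 \tau^{p-1}\big(a(x)-a(\gamma_0)\big)\ge(\tau l(\gamma))^p-\sfd(x,\gamma_\tau)^p\qquad\text{for all }x\in Y.
\end{equation}

The next lemma compares two geodesics that visit the same point. Part (iii) is standard. Estimates like (i) and (ii) appear in the work of Cavalletti and Milman \cite{CMi}, and for general $p$ in \cite{ACCMS}.

\begin{lemma}\label{lma:cross}
Let $\gamma,\gamma'$, of lengths $l,l'$, belong to the set calibrated by $a$, and let $\gamma_s=\gamma'_t$ with $0<s\le t<1$. Then:
\begin{enumerate}
\item[(i)] $sl\le tl'$ and $(1-t)l'\le(1-s)l$.
\item[(ii)] $\displaystyle 0\le (l')^{p-1}(tl'-sl)\le a(\gamma_0)-a(\gamma_0')\le p\Big(\frac{tl'}s\Big)^{p-1}\,l\,\frac{t-s}{1-t}$.
\item[(iii)] If $s=t$, then $l=l'$ and $a(\gamma_0)=a(\gamma'_0)$, and the curve equal to $\gamma$ on $[0,t]$ and to $\gamma'$ on $[t,1]$ is a geodesic in the same calibrated set.
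\end{enumerate}
\end{lemma}

\begin{proof}
Put $P=sl$, $F=(1-s)l$, $P'=tl'$ and $F'=(1-t)l'$. Adding two instances of \eqref{eq:calib} gives
\begin{equation}\label{eq:twopoint}
 l^p+(l')^p\le\sfd(\gamma_0,\gamma_1')^p+\sfd(\gamma_0',\gamma_1)^p .
\end{equation}
The left-hand side is $(P+F)^p+(P'+F')^p$, and the right-hand side is at most $(P+F')^p+(P'+F)^p$. By strict convexity, $(P-P')(F-F')\le0$. Now $P>P'$ would give $l>l'$ and hence $F>F'$, while $F'>F$ would give $l'>l$ and hence $P'>P$. This proves (i).

Apply \eqref{eq:calibtau} to $\gamma$ with $\tau=s$, $x=\gamma_0'$, and to $\gamma'$ with $\tau=t$, $x=\gamma_0$. We get
\[
 t^{1-p}\big((P')^p-P^p\big)\le a(\gamma_0)-a(\gamma'_0)\le s^{1-p}\big((P')^p-P^p\big).
\]
Moreover $(P')^{p-1}(P'-P)\le(P')^p-P^p\le p(P')^{p-1}(P'-P)$, and (i) gives $0\le P'-P\le l(t-s)/(1-t)$. This proves (ii).

If $s=t$, the two equalities in (iii) follow from (i) and (ii). Both distances on the right of \eqref{eq:twopoint} are then at most $l$, so they equal $l$. Thus the glued curve is a geodesic, and \eqref{eq:calib} for it is the same inequality as for $\gamma'$.
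\end{proof}

\subsection{Branching}
The following is a variant of Steps 2 and 3 in the proof of \cite[Theorem 1.1]{RS}.

\begin{lemma}\label{lma:pairs}
Let $\pi$ be an optimal plan, and consider the following statements.
\begin{enumerate}
\item[(a)] $\pi$ is not concentrated on a non-branching Borel set.
\item[(b)] For some $T\in(0,1)$ there is a non-zero finite measure on pairs $\gamma^1\ne\gamma^2$ with $\gamma^1_T=\gamma^2_T$ whose marginals are absolutely continuous with respect to $\pi$.
\item[(c)] Possibly after reversing time in $\pi$, there is a non-zero finite measure on splitting pairs such that the sum $\tilde\pi$ of its marginals is an optimal plan with $\tilde\pi_t\ll\pi_t$ for all $t$.
\end{enumerate}
Then {\rm(a)} implies {\rm(b)}, and {\rm(b)} implies {\rm(c)}. Consequently $X$ is $p$-essentially non-branching if and only if $\Br_p(X)=1$.
\end{lemma}

\begin{proof}
Let $\{\pi^{T,x}\}_x$ be the disintegration of $\pi$ with respect to $\e_T$. If (b) fails, then $\int\pi^{T,x}\otimes\pi^{T,x}\,\d\pi_T(x)$ is concentrated on the diagonal. Hence $\pi^{T,x}=\delta_{S_T(x)}$ almost everywhere, for a Borel map $S_T$. The Borel set of all $\gamma$ with $\gamma=S_T(\gamma_T)$ for every rational $T\in(0,1)$ has full measure and is non-branching, so (a) fails.

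Assume (b). Restricting the measure, and reversing time if necessary, we may assume that all the geodesics lie in one calibrated set and that $\gamma^1_S\ne\gamma^2_S$ for a fixed $S\in(T,1)$. Let $b$ be the last time in $[T,S]$ at which $\gamma^1$ and $\gamma^2$ meet; this is a Borel function of the pair. Replace $\gamma^2$ by $\gamma^1$ on $[0,b]$. The new pair splits at $b$, and it lies in the calibrated set by Lemma \ref{lma:cross}(iii). This gives (c).

For the last assertion it only remains to note that a non-branching set cannot contain two members of a splitting tuple.
\end{proof}

\subsection{Entropy and compression}
Corollary \ref{cor:entropy} follows from Theorem \ref{thm:main} and the next lemma, whose proof is the restriction argument of \cite[Proposition 3.3]{AGS}.

\begin{lemma}\label{lma:entropy}
Under the assumptions of Corollary \ref{cor:entropy} we have $\Comp_p(X)\le e^\delta$.
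\end{lemma}

\begin{proof}
Let $\pi$ be an optimal plan living in $Y$ with $\pi_0,\pi_1\le c\,\mm$. Let $t\le t_0$, and let $E\subset Y$ be a Borel set with $w=\pi_t(E)>0$. Put $\nu=w^{-1}\pi|_{\e_t^{-1}(E)}$. Then $R_r(\nu_0),R_r(\nu_1)\le\log(c/w)$, while $R_r(\nu_t)\ge-\log\mm(E)$ by Jensen's inequality. So \eqref{eq:quasi} gives $w\le e^{\delta'}c\,\mm(E)$.
\end{proof}

\begin{remark}\label{rmk:line}
Let $X=[0,1]$ and $\mm=g^{-1}\Leb$, where $g\ge1$ is convex on $(0,1]$. Along an optimal probability plan the quantile functions satisfy $G_t=(1-t)G_0+tG_1$, and $\pi_t\le c\,\mm$ means that $cG_t'\ge g(G_t)$ almost everywhere. Hence $\Comp_p(X)=1$. Now take $g$ affine on each interval $[2^{-n-1},2^{-n}]$, with $g(2^{-n-1})/g(2^{-n})\to\infty$. At the midpoint of this interval $\log g$ exceeds the mean of its endpoint values by an amount tending to infinity. Translating very short intervals, we see that \eqref{eq:almost} fails for all $K$ and $\delta$.
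\end{remark}

\section{Proof of Theorem \ref{thm:main}}

As in \cite{RS}, we select geodesics that separate during a short time interval, and we compare the single branches with their sum. Let $u$ be the maximal density just before the splitting, and $v$ the maximal density of a single branch just after it. Moving forward along each branch should give $v\le Qu$. Moving backward along the sum of the $k$ branches should give $ku\le Qv$. Together these say $k\le Q^2$.

The difficulty is that \eqref{eq:H} gives full weight to the distant endpoint, where the density may be much larger than $u$ and $v$. We remove it by stopping each geodesic at a time that increases with the Kantorovich potential at its starting point. This preserves optimality and spreads out the final measure as much as we wish. The use of the potential as a parameter along the transport is inspired by Cavalletti \cite{C} and by Cavalletti and Milman \cite{CMi}.

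In the next two lemmas we fix $Y$, $Q$ and $t_0$ for which \eqref{eq:H} holds. Given $0<l_0\le l_1$, we put
\[
 \alpha=\tfrac12l_0^p,\qquad\beta=p(2l_1)^p .
\]

\begin{lemma}\label{lma:stretch}
Let $\Gamma\subset\geo(Y)$ be a compact subset of the set calibrated by $a$, with lengths in $[l_0,l_1]$, and let $J=[h,2h]$ with $0<h\le\frac14$. Let $c,C>0$, and let $\pi$ be a measure on $\Gamma$ with $\pi_0\le c\,\mm$ and $\pi_\tau\le C\mm$ for $\tau\in J$. Suppose that $G\subset\Gamma\times J$ is a Borel set such that
\begin{equation}\label{eq:good}
 |a(\gamma_0)-a(\gamma_0')|\ge\alpha|\tau-\tau'|\qquad\text{whenever }(\gamma,\tau),(\gamma',\tau')\in G\text{ and }\gamma_\tau=\gamma'_{\tau'}.
\end{equation}
Write $G_\tau=\{\gamma:(\gamma,\tau)\in G\}$. Then for every $\theta\in(0,t_0]$ and almost every $\tau\in J$,
\[
 (\e_{\theta\tau})_\#(\pi|_{G_\tau})\le Q\Big(c+\theta\frac\beta\alpha C\Big)\mm .
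\]
\end{lemma}

\begin{proof}
Put $\lambda=C/(\alpha c)$. For $\xi\in\R$ let $\tau_\xi(\gamma)=\xi+\lambda a(\gamma_0)$. Restrict $\pi$ to $\{\gamma:(\gamma,\tau_\xi(\gamma))\in G\}$, and let $\nu^\xi$ be the image of this measure under $\gamma\mapsto\res0{\tau_\xi(\gamma)}\gamma$. Clearly $\nu^\xi_0\le c\,\mm$.

The function $F(y)=\int_0^y\max\{\xi+\lambda y',0\}^{p-1}\,\d y'$ is convex. Hence, for $\tau=\tau_\xi(\gamma)\in J$ and $x\in Y$, inequality \eqref{eq:calibtau} gives
\[
 F(a(x))-F(a(\gamma_0))\ge\tau^{p-1}\big(a(x)-a(\gamma_0)\big)\ge(\tau l(\gamma))^p-\sfd(x,\gamma_\tau)^p .
\]
So the stopped geodesics are calibrated by $F\circ a$, and $\nu^\xi$ is an optimal plan living in $Y$.

We estimate its marginals by averaging over $\xi$. For $\theta\in(0,1]$ consider the map $(\gamma,\tau)\mapsto(\tau,\gamma_{\theta\tau})$. Let $Z_\theta\subset J\times Y$ be the image of $\Gamma\times J$ under this map, and let $\omega_\theta$ be the image of $(\pi\otimes\Leb)|_G$. Define
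\[
 \Phi_\theta\colon Z_\theta\to\R\times Y,\qquad
 \Phi_\theta(\tau,\gamma_{\theta\tau})=(\tau-\lambda a(\gamma_0),\gamma_{\theta\tau}).
\]
This is well defined by Lemma \ref{lma:cross}(iii), and it is continuous because $\Gamma\times J$ is compact. By Fubini's theorem and the translation invariance of $\Leb$,
\begin{equation}\label{eq:slices}
 \omega_\theta=\int_J\delta_\tau\otimes(\e_{\theta\tau})_\#(\pi|_{G_\tau})\,\d\tau,
 \qquad
 (\Phi_\theta)_\#\omega_\theta=\int_\R\delta_\xi\otimes\nu^\xi_\theta\,\d\xi .
\end{equation}
Suppose that $(\tau,z),(\tau',z)\in Z_\theta$, with $\tau<\tau'$, are mapped to $(\xi,z),(\xi',z)$. Since $\theta\tau'\le\min\{2\theta\tau,\frac12\}$, Lemma \ref{lma:cross}(ii) gives
\begin{equation}\label{eq:bilip}
 \tau'-\tau\le\xi'-\xi\le(1+\lambda\theta\beta)(\tau'-\tau).
\end{equation}
In particular $\Phi_\theta$ is a homeomorphism onto its image.

First take $\theta=1$. We have $\omega_1\le C\,\Leb\otimes\mm$, and $\omega_1$ is concentrated on a $\sigma$-compact subset of the image of $G$. On that subset \eqref{eq:good} improves the lower bound in \eqref{eq:bilip} to $(1+\lambda\alpha)(\tau'-\tau)$. Estimating lengths for each fixed $z$ and integrating, we obtain
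\[
 (\Phi_1)_\#\omega_1\le\frac C{1+\lambda\alpha}\,\Leb\otimes\mm\le c\,\Leb\otimes\mm .
\]
By \eqref{eq:slices} this means that $\nu_1^\xi\le c\,\mm$ for almost every $\xi$.

Now let $\theta\le t_0$. By \eqref{eq:H} we have $\nu^\xi_\theta\le Qc\,\mm$ for almost every $\xi$. For a Borel set $E\subset Z_\theta$, the upper bound in \eqref{eq:bilip} then yields
\[
 \omega_\theta(E)\le Qc\,(\Leb\otimes\mm)(\Phi_\theta(E))\le Qc(1+\lambda\theta\beta)(\Leb\otimes\mm)(E).
\]
In view of \eqref{eq:slices} and the choice of $\lambda$, this is the claim.
\end{proof}

If we start from an interior time, condition \eqref{eq:good} holds automatically.

\begin{lemma}\label{lma:interior}
Let $\pi$ be an optimal plan living in $Y$, with lengths in $[l_0,l_1]$. Let $\kappa,c,C>0$ and $s\in[\kappa,1-\kappa]$. Suppose that $\pi_s\le c\,\mm$ and that $\pi_r\le C\mm$ for $r\in[s+\frac\kappa4,s+\frac\kappa2]$. Then, with $\Lambda=2\beta/(\alpha\kappa)$,
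\[
 \pi_{s+\epsilon}\le Q(c+\Lambda\epsilon C)\,\mm\qquad\text{for all }0<\epsilon\le\kappa t_0/2 .
\]
\end{lemma}

\begin{proof}
The set $\Gamma=\res s{s+\kappa}(\supp\pi)$ is the support of an optimal plan, so it lies in the set calibrated by some $a$. We replace $l_0,l_1$ by $\kappa l_0,\kappa l_1$, which does not change $\beta/\alpha$.

Let $\gamma,\gamma'\in\Gamma$ have lengths $l,l'$, and let $\gamma_\tau=\gamma'_{\tau'}$ with $0<\tau\le\tau'<1$. These geodesics are the second halves of geodesics in $\res{s-\kappa}{s+\kappa}(\supp\pi)$, which also lies in a calibrated set. Lemma \ref{lma:cross}(i), applied to the longer geodesics, gives
\begin{equation}\label{eq:extend}
 (1+\tau)l\le(1+\tau')l' .
\end{equation}
Hence $\tau'l'-\tau l\ge l(\tau'-\tau)/(1+\tau')\ge l_0(\tau'-\tau)/2$. By Lemma \ref{lma:cross}(ii), condition \eqref{eq:good} holds for $G=\Gamma\times[\frac14,\frac12]$.

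Lemma \ref{lma:stretch} with $\theta=2\epsilon/\kappa$ now gives the asserted bound for $\pi_{s+2\epsilon\tau}$, for almost every $\tau\in[\frac14,\frac12]$. The bound is preserved under weak convergence, so we may let $\tau\to\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Comp_p(X)<Q<\infty$, and let $\sigma$ be a measure on splitting $k$-tuples as in the definition of $\Br_p(X)$. We must show that $k\le Q^2$.

The geodesics that split during a time interval of length $\epsilon$ may have mass only of order $\epsilon$. This is also the order of the error in Lemma \ref{lma:interior}. Steps 2 and 4 serve to make the error small in comparison with the densities that we estimate.

\smallskip
\textbf{Step 1: Localization.}\\
The members of a splitting tuple have the same positive length, and the splitting time $b$ is a Borel function of the tuple. Let $\pi$ be the sum of the marginals of $\sigma$. After restricting $\sigma$ to a set of positive measure, we may assume the following.
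\begin{itemize}
\item The plan $\pi$ lives in a compact set $Y$ and has lengths in some $[l_0,l_1]$ with $l_0>0$.
\item The measures $\pi_0$ and $\pi_1$ have bounded densities.
\item For some $\kappa>0$, almost every tuple has $b\in[2\kappa,1-2\kappa]$, and its members are pairwise distinct at all times in $(b,b+\kappa]$.
\end{itemize}
Choose $t_0$ so that \eqref{eq:H} holds for $Y$ and $Q$. Applying \eqref{eq:H} $j$ times, each time to the remaining part of the plan, bounds the densities on $[0,1-(1-t_0)^j]$. The same can be done with time reversed. So there is $C$ with $\pi_t\le C\mm$ for all $t\in[0,1]$.

\smallskip
\textbf{Step 2: Selecting times at which the density is not too small.}\\
Fix $M>0$. Choose a Borel function $\rho$ on $[0,1]\times Y$ with $\pi_t=\rho(t,\cdot)\mm|_Y$ for almost every $t$. Then
\[
 \int\!\!\int_0^1\frac{\d t}{\rho(t,\gamma_t)}\,\d\pi(\gamma)\le\mm(Y)<\infty .
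\]
Thus $f(t)=\sum_i1/\rho(t,\gamma^i_t)$ is integrable for $\sigma$-almost every tuple. By Chebyshev's inequality,
\[
 \Leb\Big(\Big\{t\in(b-\epsilon,b+\epsilon):f(t)>\frac1{M\epsilon}\Big\}\Big)\le M\epsilon\int_{b-\epsilon}^{b+\epsilon}f\,\d t=o(\epsilon).
\]
We can therefore fix $\epsilon\le\kappa t_0/2$ such that, for a set of tuples of positive measure, the set of $s\in(b-\epsilon,b)$ with $f(s),f(s+\epsilon)\le1/(M\epsilon)$ has positive length. By Fubini's theorem there are times $s$ and $t=s+\epsilon$, at both of which $\rho$ represents the density of $\pi$, such that
\begin{equation}\label{eq:select}
 s<b<t,\qquad\rho(s,\gamma^i_s)\ge M\epsilon,\qquad\rho(t,\gamma^i_t)\ge M\epsilon\qquad(i=1,\dots,k)
\end{equation}
holds on a set of positive $\sigma$-measure. Note that $s,t\in[\kappa,1-\kappa]$.

\smallskip
\textbf{Step 3: Separating the branches.}\\
For the tuples in \eqref{eq:select} the points $\gamma^1_t,\dots,\gamma^k_t$ are distinct. By separability there are disjoint open sets $U_1,\dots,U_k$ such that the tuples satisfying \eqref{eq:select} and $\gamma_t^i\in U_i$ for all $i$ still have positive measure. Let $\nu^1,\dots,\nu^k\le\pi$ be the marginals of the restriction of $\sigma$ to these tuples. The measures $\nu^i_s$ coincide, and the measures $\nu^i_t$ are mutually singular. Define the positive finite numbers
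\[
 u=\Big\|\frac{\d\nu^1_s}{\d\mm}\Big\|_\infty,\qquad
 v=\max_i\Big\|\frac{\d\nu^i_t}{\d\mm}\Big\|_\infty,\qquad w=\max\{u,v\}.
\]
By \eqref{eq:select},
\begin{equation}\label{eq:dominate}
 \nu^i_s\le\frac w{M\epsilon}\pi_s,\qquad\nu^i_t\le\frac w{M\epsilon}\pi_t .
\end{equation}

\smallskip
\textbf{Step 4: Replacing the past and the future.}\\
We use the mixing construction of \cite[Section 4]{RS}. Let $\{\pi^{s,x}\}$ and $\{\pi^{t,x}\}$ be the disintegrations of $\pi$ with respect to $\e_s$ and $\e_t$. Consider triples $(\gamma^-,\gamma,\gamma^+)$ with the measure
\[
 \d\pi^{s,\gamma_s}(\gamma^-)\,\d\pi^{t,\gamma_t}(\gamma^+)\,\d\nu^i(\gamma).
\]
Let $\tilde\nu^i$ be the distribution of the curve that follows $\gamma^-$ on $[0,s]$, $\gamma$ on $[s,t]$ and $\gamma^+$ on $[t,1]$. By Lemma \ref{lma:cross}(iii), these curves have lengths in $[l_0,l_1]$ and lie in any calibrated set that contains $\supp\pi$. So each $\tilde\nu^i$ is an optimal plan living in $Y$, and so is their sum.

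The marginals at times $s$ and $t$ have not changed. By \eqref{eq:dominate},
\begin{equation}\label{eq:far}
 \tilde\nu^i_r\le\frac w{M\epsilon}\pi_r\le\frac{wC}{M\epsilon}\,\mm\qquad\text{for }r\in[0,s]\cup[t,1].
\end{equation}

\smallskip
\textbf{Step 5: Comparing densities along different geodesics.}\\
Since $\epsilon\le\kappa/4$, estimate \eqref{eq:far} allows us to apply Lemma \ref{lma:interior}. We apply it first to each $\tilde\nu^i$, starting at time $s$. We then apply it to $\sum_i\tilde\nu^i$ with time reversed, starting at time $t$, where the density of the sum is at most $v$. This gives
\[
 v\le Q\Big(u+\frac{\Lambda C}Mw\Big),\qquad ku\le Q\Big(v+\frac{k\Lambda C}Mw\Big).
\]
The constants $\Lambda$ and $C$ do not depend on $M$. Let $M\to\infty$ along a sequence for which $(u/w,v/w)$ converges to some $(u_*,v_*)$. Then
\[
 \max\{u_*,v_*\}=1,\qquad v_*\le Qu_*,\qquad ku_*\le Qv_* .
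\]
The first two relations show that $u_*>0$, and the last two then give $k\le Q^2$.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}

Consider the following subset of $\R^2$, with the distance induced by the $l_\infty$-norm:
\[
 X=I_0\cup\dots\cup I_k,\qquad I_0=[-1,0]\times\{0\},\qquad I_j=\{(x,jx/k):0\le x\le1\}\quad(1\le j\le k).
\]
Let $o$ be the origin and write $|z|=\sfd(z,o)$. Let $\mm$ be the length measure multiplied by the weight $1$ on $I_0$ and by the weight $k^{-1/2}$ on the other legs.

Each set $I_0\cup I_j$ is isometric to an interval. Two points $z,z'\ne o$ on different legs $I_i,I_j$ with $i,j\ge1$ satisfy $\sfd(z,z')<|z|+|z'|$. Every curve between them passes through $o$, so no geodesic joins them. Thus every geodesic lies in some $I_0\cup I_j$.

Take a point uniformly distributed in $I_0$ and move it a distance $1$ to the right in each of the $k$ possible ways. These $k$-tuples split almost surely. The resulting plan is optimal by Jensen's inequality, because the first coordinate is $1$-Lipschitz and its mean increases by $1$. Hence $\Br_p(X)\ge k$.

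We now prove \eqref{eq:almost} with $K=0$ and $\delta=\log Q$, where $Q=\sqrt k$. Let $\pi$ be an optimal probability plan whose endpoints have finite entropy, and fix $t\in(0,1)$. We use that on the real line the entropy with respect to $\Leb$ is convex along monotone plans \cite{Mc}. Applied to the geodesics in one $I_0\cup I_j$ with $\gamma_t=o$, this shows that $\pi_t(\{o\})=0$.

Fix a leg $I$, of weight $w_I$, and let $\pi^I$ be the restriction of $\pi$ to $\Gamma_I=\{\gamma\in\supp\pi:\gamma_t\in I\setminus\{o\}\}$. Define $f(z)=-|z|$ on $I$ and $f(z)=|z|$ elsewhere. Then $f$ is an isometry along each $\gamma\in\Gamma_I$. We claim that the image of $\pi^I$ under $f$ is a monotone plan, that is,
\[
 \big(f(\gamma_0)-f(\gamma_0')\big)\big(f(\gamma_1)-f(\gamma_1')\big)\ge0\qquad\text{for }\gamma,\gamma'\in\Gamma_I .
\]
If $f$ preserves both distances on the right of \eqref{eq:twopoint}, this follows from the strict convexity of $|\cdot|^p$. Otherwise we may assume that $\gamma_0,\gamma_1'\notin I$. Then $\gamma$ passes through $o$ before time $t$, $\gamma'$ passes through $o$ after time $t$, and $\gamma_1,\gamma_0'\in I$. Put $x=|\gamma_0|$, $y=|\gamma_1|$, $x'=|\gamma'_0|$ and $y'=|\gamma_1'|$, all of which are positive. Lemma \ref{lma:cross}(i) gives $x\le x'$ and $y'\le y$, and \eqref{eq:twopoint} gives
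\[
 (x+y)^p+(x'+y')^p\le(x+y')^p+|x'-y|^p .
\]
This is impossible, because $x+y'\le\min\{x+y,x'+y'\}$ and $|x'-y|<\max\{x+y,x'+y'\}$. The claim follows.

Let $g_r$ be the Lebesgue density of $f_\#\pi^I_r$, and let $|\pi^I|$ be the mass of $\pi^I$. The image under $f$ of $\mm$, restricted to the legs that geodesics in $\Gamma_I$ can use, is at most $Qw_I\Leb$. Indeed, it is at most $\sqrt k\,\Leb$ if $I=I_0$, and at most $\Leb$ otherwise. Writing $\ent(\rho\mm)=\int\rho\log\rho\,\d\mm$ also for measures that are not normalized, we get from Jensen's inequality
\[
 \int g_r\log g_r\,\d\Leb\le\ent(\pi^I_r)+|\pi^I|\log(Qw_I),\qquad r=0,1 .
\]
At time $t$ we have $\int g_t\log g_t\,\d\Leb=\ent(\pi^I_t)+|\pi^I|\log w_I$. Convexity on the line therefore gives
\[
 \ent(\pi^I_t)\le(1-t)\ent(\pi_0^I)+t\ent(\pi^I_1)+|\pi^I|\log Q .
\]
We have $\sum_I\ent(\pi^I_r)\le\ent(\pi_r)$ for $r=0,1$, with equality for $r=t$. Summing over $I$ proves \eqref{eq:almost}. By Lemma \ref{lma:entropy} and Theorem \ref{thm:main},
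\[
 k\le\Br_p(X)\le\Comp_p(X)^2\le k .
\]

To obtain a length space, take a countable dense subset of $X$. For each pair $z\ne z'$ in it and each integer $n\ge1$, attach an arc of length $\sfd(z,z')+1/n$ from $z$ to $z'$, and give it zero measure. The result is a complete separable length space that contains $X$ isometrically. No geodesic with endpoints in $X$ enters an arc, so the optimal plans between absolutely continuous measures are the same as before. \qed

\begin{remark}\label{rmk:tree}
Give the same set $X$ its intrinsic tree metric and the unweighted length measure. The argument above then applies with $Q=k$. So this geodesic space has $\Br_p(X)=k$ and $\Comp_p(X)\le k$, and it satisfies \eqref{eq:almost} with $K=0$ and $\delta=\log k$. For the tripod, $k=2$, the value $\delta=2\log3$ was obtained in \cite[Example 2.4]{HL}. We do not know whether $\Br_p(X)\le\Comp_p(X)$ holds in all geodesic spaces. By Theorem \ref{thm:sharp}, a proof would have to use geodesics that join different branches.
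\end{remark}

\section{Proof of Corollary \ref{cor:maps}}

We follow the strategy of Gigli \cite{G}: two plans with the same initial measure must overlap after a short time. The required density estimate comes from Lemma \ref{lma:stretch}. Our geodesics need not extend backwards, so we have to show that \eqref{eq:good} holds on a large set.

The average of two elements of $\gopt_p(\mu_0,\mu_1)$ is again optimal, so it suffices to show that each $\pi\in\gopt_p(\mu_0,\mu_1)$ is induced by a map. Suppose that $\pi$ is not, and let $\{\pi^{0,x}\}$ be its disintegration with respect to $\e_0$. Then there are disjoint Borel sets $\Gamma^1,\Gamma^2$ such that $\pi^{0,x}(\Gamma^1)$ and $\pi^{0,x}(\Gamma^2)$ are both positive on a set of positive $\mu_0$-measure.

Write $\mu_j=\rho_j\mm$. By inner regularity we may assume that each $\Gamma^i$ is a compact subset of $\supp\pi$ on which $\rho_1\circ\e_1$ is bounded. We may also assume that each $\Gamma^i$ either consists of constant geodesics or has lengths in $[l_0,l_1]$, with $l_0>0$. Choose a compact set $D$ with $\mm(D)>0$ on which the functions $\rho_0(x)\pi^{0,x}(\Gamma^i)$ are bounded away from zero. Dividing $\pi|_{\Gamma^i\cap\e_0^{-1}(D)}$ by these functions, we obtain plans $\pi^1\perp\pi^2$ with
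\[
 \pi^1_0=\pi^2_0=\mm|_D .
\]
We replace $\Gamma^i$ by $\supp\pi^i$. The sum $\pi^1+\pi^2$ is an optimal plan that lives in a compact set $Y$ and has bounded endpoint densities. Let its support lie in the set calibrated by $a$.

Fix $Q\in[1,2)$ and $t_0$ as in \eqref{eq:H}. As in Step 1 above, there is $C$ with $\pi^i_t\le C\mm$ for all $t$. Moreover
\begin{equation}\label{eq:singular}
 \pi^1_t\perp\pi^2_t\qquad\text{for all }t\in(0,1).
\end{equation}
Otherwise, coupling $\pi^1$ and $\pi^2$ over the common part of their marginals at time $t$ would give statement (b) of Lemma \ref{lma:pairs}. Then $\Br_p(X)\ge2$, contrary to Theorem \ref{thm:main}.

Suppose that $\Gamma^i$ has lengths in $[l_0,l_1]$. For $n\ge2$ put $h_n=2^{-n}$ and $J_n=[h_n,2h_n]$. Let $B_n$ be the $\sigma$-compact set of those $(t,z)\in J_n\times Y$ for which there are $\gamma,\gamma'\in\Gamma^i$ and $t'\in J_n$ with
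\begin{equation}\label{eq:bad}
 \gamma_t=\gamma'_{t'}=z,\qquad|a(\gamma_0)-a(\gamma'_0)|<\alpha|t-t'| .
\end{equation}
The set $G^{i,n}=\{(\gamma,t)\in\Gamma^i\times J_n:(t,\gamma_t)\notin B_n\}$ satisfies \eqref{eq:good}. We claim that
\begin{equation}\label{eq:most}
 h_n^{-1}(\pi^i\otimes\Leb)(G^{i,n})\to\mm(D)\qquad\text{as }n\to\infty .
\end{equation}

Fix $z$, and consider the times $t\in(0,\frac12]$ at which some geodesic of $\Gamma^i$ visits $z$. By Lemma \ref{lma:cross}, its length $l(t)$ is determined by $t$, and $f(t)=(1-t)l(t)$ is non-increasing. Hence the oscillations $o_n(z)$ of $f$ on the intervals $J_n$ satisfy $\sum_no_n(z)\le l_1$.

Let $s<t$ be a pair of times in $J_n$ as in \eqref{eq:bad}. Lemma \ref{lma:cross}(ii) gives $tl(t)-sl(s)<l_0(t-s)/2$, and so $s(l(s)-l(t))>l_0(t-s)/2$. Therefore
\[
 f(s)-f(t)\ge\frac{l(s)-l(t)}2\ge\frac{l_0}{8h_n}(t-s).
\]
Up to a countable set, the section $\{t:(t,z)\in B_n\}$ is contained in the union of these open intervals $(s,t)$. Any compact subset of this union is covered by two finite families of such intervals, each family being disjoint. So the section has length at most $16h_no_n(z)/l_0$. Integrating over $z$, we get
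\[
 \sum_nh_n^{-1}(\pi^i\otimes\Leb)\big((\Gamma^i\times J_n)\setminus G^{i,n}\big)
 \le C\sum_nh_n^{-1}(\Leb\otimes\mm)(B_n)\le\frac{16Cl_1}{l_0}\mm(Y).
\]
This proves \eqref{eq:most}. If $\Gamma^i$ consists of constant geodesics, we put $G^{i,n}=\Gamma^i\times J_n$. Then \eqref{eq:most} and the conclusion of Lemma \ref{lma:stretch} hold trivially.

Let $\eta>0$. Choose $\theta\le t_0$ so small that $\theta C\beta/\alpha\le\eta$ and that the closed $\theta l_1$-neighbourhood $D'$ of $D$ in $Y$ has $\mm(D')\le(1+\eta)\mm(D)$. By \eqref{eq:most} and Lemma \ref{lma:stretch}, there are $n$ and $\tau\in J_n$ for which the two measures
\[
 (\e_{\theta\tau})_\#\big(\pi^i|_{G^{i,n}_\tau}\big),\qquad i=1,2,
\]
are each bounded by $Q(1+\eta)\mm$ and together have mass at least $2(1-\eta)\mm(D)$. They are concentrated on $D'$, and they are mutually singular by \eqref{eq:singular}. Hence $2(1-\eta)\le Q(1+\eta)^2$. For small $\eta$ this contradicts $Q<2$. \qed

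\section{Proof of Corollary \ref{cor:exponent}}

Suppose that the conclusion fails. By Lemma \ref{lma:pairs} there is a measure $\sigma\ne0$ on splitting pairs such that the sum of its marginals, which we again call $\pi$, is optimal for $\sfd^q$ and has $\pi_t\ll\mm$ for almost every $t$. After a restriction, $\pi$ lives in a compact set $Y$, its lengths are bounded away from zero, and $b\in[2\kappa,1-2\kappa]$ for some $\kappa>0$. We stop the geodesics so that they become optimal for $\sfd^p$.

For $s\in[\kappa,1-\kappa]$ let $\pi'=(\res s{s+\kappa})_\#\pi$ and $\Gamma=\supp\pi'$. The geodesics in $\Gamma$ satisfy \eqref{eq:calib} with exponent $q$ for some $a$. Their lengths lie in an interval $[l_0,l_1]$, with $l_0>0$, that does not depend on $s$. Put
\[
 r=\frac{q-p}{p-1},\qquad\tau_\xi(\gamma)=\xi\,l(\gamma)^r .
\]
Let $A$ be the Lipschitz constant of $y\mapsto y^{r+1}$ on $[\frac12,1+\diam(Y)/l_0]$. Choose $\xi_0>0$, independently of $s$, so that $\tau_\xi\le\min\{\frac12,\frac1A,\frac1{1+2|r|}\}$ for all $\xi\le\xi_0$. From now on $\xi\in[\xi_0/2,\xi_0]$.

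We first show that the geodesics $\res0{\tau_\xi(\gamma)}\gamma$, $\gamma\in\Gamma$, are calibrated for the exponent $p$ by $\frac pq\xi^{p-1}a$. Write $l=l(\gamma)$, $\tau=\tau_\xi(\gamma)$ and $L=\tau l$, so that $L^{p-1}=\xi^{p-1}l^{q-1}$. For $x\in Y$ let $\Delta=\sfd(x,\gamma_\tau)-L\in[-L,\diam Y]$. Since $a(x)-a(\gamma_0)\ge l^q-(l+\Delta)^q$, it suffices to check that
\[
 \frac pq\xi^{p-1}\big((l+\Delta)^q-l^q\big)\le(L+\Delta)^p-L^p .
\]
Both sides vanish at $\Delta=0$. Their derivatives are $pL^{p-1}(1+\Delta/l)^{(r+1)(p-1)}$ and $pL^{p-1}(1+\Delta/L)^{p-1}$. We have $|(1+\Delta/l)^{r+1}-1|\le A|\Delta|/l\le|\Delta|/L$. So the first derivative is at most the second for $\Delta>0$, and at least the second for $\Delta<0$. The inequality follows.

Next we show that the final marginal of the stopped plan is absolutely continuous for almost every $\xi$. The image of $\pi'\otimes\Leb|_{[\xi_0/2,\xi_0]}$ under $(\gamma,\xi)\mapsto(\tau,z)=(\tau_\xi(\gamma),\gamma_{\tau_\xi(\gamma)})$ is absolutely continuous with respect to $\Leb\otimes\mm$. Suppose that $(\gamma,\xi)$ and $(\gamma',\xi')$ are mapped to $(\tau,z)$ and $(\tau',z)$, with $\tau\le\tau'$. Lemma \ref{lma:cross}(i) and \eqref{eq:extend} give $|\log l(\gamma')-\log l(\gamma)|\le2(\tau'-\tau)$. Hence $\xi$ is a function of $(\tau,z)$, continuous by compactness, and
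\[
 \log\xi'-\log\xi\ge\Big(\frac1{\tau'}-2|r|\Big)(\tau'-\tau)\ge\tau'-\tau .
\]
So for each fixed $z$ the map $\tau\mapsto\xi$ has a Lipschitz inverse. The distribution of $(\xi,z)$ is therefore also absolutely continuous with respect to $\Leb\otimes\mm$, which is what we claimed.

Finally, let $\tau_*>0$ be a lower bound for all the $\tau_\xi$ that does not depend on $s$. By Fubini's theorem we can choose $s$ such that $\pi_s\ll\mm$ and $s<b<s+\kappa\tau_*$ on a set of pairs of positive $\sigma$-measure. Then we choose $\xi$ for which the final marginal is absolutely continuous. The two members of a pair have equal lengths, so they are stopped at the same time, and the stopped pairs from this set still split. Thus $\Br_p(X)\ge2$, which contradicts Theorem \ref{thm:main}. \qed

\end{document}
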